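\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\lda}{\lambda}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\LARGE\sffamily On the necessity of B\"acklund conditions for integrable defects in classical field theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
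\end{center}

\begin{abstract}
A B\"acklund transformation frozen at a point is known to define a defect with infinitely many conserved charges. We prove the converse, for local conditions of any order, with any finite number of defect variables, joining any number of half-lines. Up to a finite-dimensional space, every conserved charge comes from a gauge equivalence between time Lax matrices. As a consequence, a defect which is not overdetermined either has a polynomial defect matrix, or conserves all but finitely many of its charges on each side separately. This is a classical counterpart of the quantum theorem forbidding simultaneous reflection and transmission. The results hold for the nonlinear Schr\"odinger, modified KdV and KdV hierarchies and for the sine-Gordon equation in laboratory coordinates.
\end{abstract}

\section*{Introduction}

A point defect usually destroys the higher conservation laws of an integrable field theory. Bowcock, Corrigan and Zambon \cite{BCZ,CZ} found defects which preserve a modified momentum, and noticed that the defect conditions are B\"acklund transformations frozen at a point. Caudrelier \cite{C} proved that, in the AKNS scheme \cite{AKNS}, such conditions are sufficient to all orders. If the time Lax matrices on the two sides are related at the defect by
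\[
L_t=\widetilde VL-LV\,,
\]
then every bulk charge has a conserved modification, and the defect contributions are generated by $-\ln(L_{11}+L_{12}\Gamma)$. He left open whether a defect matrix $L$ is necessary, and whether an integrable defect can also reflect.

The sufficient condition has since been developed in several directions. Defects with their own degrees of freedom were introduced in \cite{CZ2}, and Liouville integrability was treated in \cite{AD,CK}. The results on necessity that we know of start from an ansatz. Lagrangian defects of types I and II which conserve energy and momentum are analysed in \cite{CZ3,BB}. The analysis of Lagrangian junctions in \cite{CZ4} suggests that sine-Gordon branches can only be joined in pairs. On a half-line, boundary conditions of prescribed form compatible with higher symmetries are studied in \cite{GGH,AGGH}. Habibullin \cite{H} uses as a test of integrability the existence of a gauge symmetry of the time Lax equation, combined with a change of the spectral parameter. This extends Sklyanin's reflection matrices \cite{S}. Igonin's theory of coverings \cite{I} constrains B\"acklund transformations which hold on the whole plane, whereas a defect is given only on the line $x=x_0$. In the quantum theory, simultaneous reflection and transmission is excluded for interacting diagonal models by Delfino, Mussardo and Simonetti \cite{DMS}.

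Here we derive the Lax relation from the conservation laws, without any ansatz. We do not assume a Lagrangian, a Poisson structure, or the conservation of any particular charge. The existence of infinitely many conserved linear combinations of the bulk charges is enough. The gauge equivalences that we obtain include both the defect matrices of \cite{C} and the symmetries postulated in \cite{H}. Passing from infinitely many conservation laws to one formal identity is an idea from the symmetry approach \cite{MSS}, and our interpolation in the degree of the charge is modelled on the Skolem--Mahler--Lech theorem. No result from these theories is used in the proofs.

Section 1 contains the setting and the two main theorems. In Section 2 we construct defect matrices from relations between fluxes. In Section 3 we show that infinitely many charges force such relations, and prove the theorems. Section 4 gives examples, and Section 5 extends the results to the sine-Gordon equation.

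\section{General settings and results}

\subsection{Lax pair formulation}

We consider an AKNS equation with Lax pair
\[
U=\begin{pmatrix}-i\lda&q\\ r&i\lda\end{pmatrix},\qquad
V=\begin{pmatrix}A&B\\ C&-A\end{pmatrix},
\]
where $V$ is a polynomial in $\lda$ of degree $m\ge2$ with leading term $\omega_0\lda^m\sigma_3$. The coefficients of $V$ are polynomials in $\partial_x^iq,\partial_x^ir$, $i<m$, and they determine these quantities. Let $\Gamma=O(\lda^{-1})$ be the formal solution of
\begin{equation}\label{ric}
\Gamma_t=C-2A\Gamma-B\Gamma^2 .
\end{equation}
The conservation laws are \cite{AKNS,C}
\begin{equation}\label{flux}
(q\Gamma)_t=F_x\,,\qquad F=A+B\Gamma=\omega(\lda)+\sum_{n\ge1}F_n\lda^{-n},
\end{equation}
where $\omega=\omega_0\lda^m+\dots$ is a polynomial with constant coefficients. We write $\deg$ for the degree of a Laurent series in $\lda^{-1}$, and $\Res$ for its coefficient of $\lda^{-1}$.

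We treat the three classes of \cite{C}, with $\epsilon=\pm1$.
\begin{itemize}
\item Class I (nonlinear Schr\"odinger, NLS): $r=\epsilon q^*$ and $V(\lda^*)^*=RV(\lda)R^{-1}$, with $R=\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$.
\item Class II (modified KdV): $r=\epsilon q$ is real and $V(-\lda)=RV(\lda)R^{-1}$, with the same $R$.
\item Class III (KdV): $r=\epsilon$, $q$ is real and $V(-\lda)=RV(\lda)R^{-1}$, with $R=\left(\begin{smallmatrix}1&2i\epsilon\lda\\ 0&1\end{smallmatrix}\right)$.
\end{itemize}
In classes II and III, $\omega$ is odd and $V(\lda^*)^*=V(-\lda)$. The number of real boundary values contained in $V$ is $d_0=2m$ in class I and $d_0=m$ in classes II and III.

\subsection{General defect conditions}

Let $N$ half-lines, called edges, meet at $x_0$, each carrying a solution of the same equation. The case $N=1$ is a boundary and $N=2$ is a defect. From now on all quantities are evaluated at $x_0$, an index $j$ refers to the edge, and $\partial=\partial_t$.

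We describe the conditions at $x_0$ by a differential field $(\cK,\partial)$ with constants $\CC$. It contains the boundary values of all edges and carries a complex conjugation commuting with $\partial$. In practice $\cK$ consists of the rational (or meromorphic) functions of the boundary values, the defect variables and their time derivatives, taken modulo the defect conditions. Parameters and first integrals of the defect are given numerical values. By (\ref{ric}), all $F_{j,n}$ belong to $\cK$.

For a polynomial $f_j(\lda)$, the bulk charge $\Res f_j\int q_j\Gamma_j\,dx$ has time derivative $\mp\Res f_jF_j$, according to the orientation of the edge. We absorb this sign into $f_j$. The space of \emph{conserved charges} is then
\begin{equation}\label{S}
S=\Big\{f\in\CC[\lda]^N:\ \sum_j\Res f_jF_j\in\partial\cK+\CC\Big\}.
\end{equation}
Thus $f\in S$ when the total bulk charge becomes conserved after adding a local defect term, and possibly a multiple of $t$. In these terms, the main result of \cite{C} says that a frozen B\"acklund transformation gives $(f,-f)\in S$ for all $f$.

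We also need to count the arbitrary functions of $t$ left by the conditions. A \emph{probe} is a $\CC$-linear derivation $\delta:\cK\to\cK[\eta]$ such that
\[
\delta\partial=(\partial+\eta)\delta\,,\qquad \partial\eta=0 .
\]
It represents a solution $a\mapsto(\delta a)e^{\eta t}$ of the linearized conditions, with arbitrary frequency $\eta$. If we read $\sum a_i\eta^i$ as the operator $\sum a_i\partial^i$, the probes form a right $\cK[\partial]$-module. For a set $J$ of edges, let $d(J)$ be the rank of the module of all $(\delta V_j)_{j\in J}$.

This agrees with the usual count. For algebraic or analytic conditions with finitely many defect variables, the differentials of the variables generate a finitely generated left $\cK[\partial]$-module. It is free modulo torsion, since $\cK[\partial]$ is Euclidean on both sides, and each linear form on it defines a probe. So $d(J)$ is at least the number of arbitrary functions among the boundary values on $J$. In the algebraic case that number is the differential transcendence degree \cite{J}. Our hypotheses involve only lower bounds on $d$.

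\emph{We assume throughout that $d(\{j\})\ge1$ for every edge.} This only excludes conditions which confine the boundary values of an edge to a finite-dimensional family.

\subsection{Results}

\begin{definition}
Let $j,k$ be edges, possibly equal. Let $g=\zeta\lda+O(1)\in\CC((\lda^{-1}))$, $\zeta\ne0$, be algebraic over $\CC(\lda)$. The triple $(j,k,g)$ is a \emph{link} if there is $L\in GL_2(\cK(\lda,g))$ such that
\begin{equation}\label{link}
\partial L=V_k(g)L-LV_j(\lda)+\kappa L
\end{equation}
for some scalar $\kappa$.
\end{definition}
Necessarily $2\kappa=\partial\ln\det L$, so $\kappa$ disappears on dividing $L$ by $\sqrt{\det L}$. We shall see that $\chi=\zeta^m$ equals $\pm1$, and that the coefficients of the negative powers of $\lda$ in
\begin{equation}\label{gen}
F_j(\lda)-\chi F_k(g(\lda))
\end{equation}
lie in $\partial\cK$. Each of these coefficients gives an element of $S$. Let $S_0\subset S$ be their span, taken over all links.

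\begin{theorem}\label{main}
There are finitely many links, and $S/S_0$ is finite-dimensional.
\end{theorem}

A defect normally fixes half of the $2d_0$ boundary values. In that case the links can be made explicit.

\begin{theorem}\label{dich}
Let $N=2$ and $d(\{1,2\})\ge d_0$. Exactly one of the following holds.
\begin{itemize}
\item[(T)] There is a matrix $L$, polynomial in $\lda$ with coefficients in $\cK$ or a quadratic extension of $\cK$, such that
\begin{equation}\label{BT}
\partial L=V_2(g)L-LV_1(\lda)\,,\qquad 0\ne\det L\in\CC[\lda].
\end{equation}
Here $g=\lda$, except that in class I one may instead have $g=b-\lda$ with $b$ real and $\omega(b-\lda)-(-1)^m\omega(\lda)$ constant.
\item[(R)] A subspace of finite codimension in $S$ consists of sums of two charges, each conserved on one half-line alone.
\end{itemize}
Moreover, with no assumption on $d(\{1,2\})$, one has $(f,-f)\in S$ for all $f$ if and only if (\ref{BT}) has a solution with $g=\lda$.
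\end{theorem}

Equation (\ref{BT}) with $g=\lda$ is the frozen B\"acklund condition of \cite{C,CK}. (At a single point, the space part of the transformation only prescribes $L_x$.) The alternative $g=b-\lda$ is the same condition composed with a discrete symmetry, which for NLS is $x\to-x$.

\section{Defect matrices}

\subsection{Generalities}

We fix an edge and drop its index. Let $\Lambda=O(\lda^{-1})$ solve $\partial\Lambda=B+2A\Lambda-C\Lambda^2$, and put $\Phi=\left(\begin{smallmatrix}1&\Lambda\\ \Gamma&1\end{smallmatrix}\right)$. Then
\begin{equation}\label{diag}
\Delta:=\Phi^{-1}(V\Phi-\partial\Phi)=\mathrm{diag}(F,F-G)\,,\qquad G=2F+\partial\ln\det\Phi=2\omega+O(\lda^{-1}).
\end{equation}
Let $Q,E_+,E_-$ be the conjugates by $\Phi$ of $\sigma_3$ and of the matrix units $e_{12},e_{21}$. Write a traceless matrix as $X=X_0Q+X_+E_++X_-E_-$. The operator $\nabla=\partial-\mathrm{ad}\,V$ acts on $X_0$ as $\partial$ and on $X_\pm$ as $\partial\mp G$. In particular $\nabla Q=0$, and $\nabla$ is invertible on the span of $E_\pm$.

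Probes act on series coefficientwise. The \emph{order} of a series is the supremum of the degrees in $\eta$ of its coefficients. For $a=\sum a_i\eta^i$, let $\rho(a)=\sum(-\partial)^ia_i$ be its remainder modulo the image of $\partial+\eta$. Then $\rho\delta$ vanishes on $\partial\cK+\CC$. Dividing in the same way by $\nabla+\eta$, we write uniquely
\begin{equation}\label{X}
\delta V=(\nabla+\eta)P+X\,,\qquad P\in sl_2(\cK[\lda,\eta]),\quad X\in sl_2(\cK[\lda]).
\end{equation}
From now on $X$ denotes this remainder. Varying (\ref{diag}) gives
$\Phi^{-1}(\delta V)\Phi=(\partial+\eta)Y-[\Delta,Y]+\delta\Delta$, where $Y=\Phi^{-1}\delta\Phi$. Multiply by $\sigma_3$, take the trace and apply $\rho$. The result is
\begin{equation}\label{s}
s:=\tr(QX)=\rho\delta G=2\rho\delta F=O(\lda^{-1}).
\end{equation}
Varying $\nabla Q=0$, and using $\tr(Q\,\delta Q)=0$, we also get
\begin{equation}\label{dQ}
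(\nabla+\eta)\delta Q=[\delta V,Q]\,,\qquad
\delta Q=[P,Q]+\sum_{l\ge0}(-\eta)^l\nabla^{-l-1}[X,Q].
\end{equation}
So $\delta Q$ has finite order if and only if $[X,Q]=0$.

\begin{proposition}\label{unb}
If $\delta V\ne0$, then $\delta Q$ has infinite order. In particular $X\ne0$.
\end{proposition}
\prf By (\ref{diag}), $V$ is the polynomial part of $\omega Q$. So the order of $\delta V$ is at most that of $\delta Q$. If the latter were finite, the first equation in (\ref{dQ}) would make it strictly smaller than that of $\delta V$.
\finprf

Now let $\lda,\mu\in\CC((\tau))$ both have a pole at $\tau=0$, with $\partial\tau=0$. Put $\FF=\cK(\lda,\mu)\subset\cK((\tau))$. For $u\in\cK((\tau))$ the series $\partial u/u$ has no pole, whereas $G$ has one. Hence the lines spanned over $\cK((\tau))$ by $Q,E_+,E_-$ are pairwise non-isomorphic differential modules. They are therefore the only $\nabla$-stable lines.

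\begin{proposition}\label{irr}
The space $sl_2(\FF)$ has no proper nonzero $\nabla$-stable subspace. Each of its nonzero elements has all three components along $Q,E_+,E_-$ nonzero.
\end{proposition}
\prf The trace form is compatible with $\nabla$. Passing to the orthogonal complement if necessary, a proper stable subspace gives a stable line, spanned by a multiple of $Q$, $E_+$ or $E_-$. One of the columns of $\Phi$ is then an eigenvector of a non-scalar matrix over $\FF$. So $\Gamma$ or $\Lambda$ is algebraic over $\FF$. Varying its minimal equation shows that its variation under any probe has finite order.

In classes I, II, III respectively, the symmetry of $V$ gives
\[
\Lambda(\lda)=\epsilon\Gamma(\lda^*)^*,\qquad \Lambda(\lda)=\epsilon\Gamma(-\lda),\qquad \Lambda(\lda)=\Gamma(-\lda)^{-1}-2i\epsilon\lda .
\]
The complex conjugate of a probe is a probe. Hence both $\delta\Gamma$ and $\delta\Lambda$, and so $\delta Q$, have finite order for every $\delta$. This contradicts Proposition \ref{unb}, since $d(\{j\})\ge1$.

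The elements with a given component equal to zero form a proper stable subspace. This proves the second claim.
\finprf

Thus $s$, $X_+$ and $X_-$ are all nonzero when $\delta V\neq0$. We fix a probe with $\delta V_j\ne0$ for every $j$. It exists because a complex vector space is not a finite union of proper subspaces. Below, $\ell$ denotes a $\CC$-linear map $\cK\to\CC$, applied to series coefficientwise.

\subsection{Construction from the fluxes}

\begin{proposition}\label{crit}
For $\lda,\mu$ as above, the following are equivalent.
\begin{itemize}
\item[(a)] $s_j(\lda)=\chi s_k(\mu)$ for some sign $\chi$.
\item[(b)] Equation (\ref{link}), with $\mu$ in place of $g$, has a solution in $GL_2(\cK((\tau)))$.
\item[(c)] $\mu=g(\lda)$ for a link $(j,k,g)$.
\end{itemize}
In that case $\chi=\zeta^m$, the series $\omega(\lda)-\chi\omega(g)$ has no pole, and the negative powers in (\ref{gen}) have coefficients in $\partial\cK$. There is $u\in\cK((\lda^{-1}))$ such that, for every probe,
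\begin{equation}\label{Xrel}
X_{k,\pm\chi}(g(\lda))=u^{\pm1}X_{j,\pm}(\lda).
\end{equation}
Finally, $p(\lda)=\tilde p(g)$ for some nonconstant complex polynomials $p,\tilde p$.
\end{proposition}
\prf Clearly (c) implies (b).

\emph{(b) implies (a).} The matrix $T=\Phi_k^{-1}L\Phi_j$ satisfies $\partial T=\Delta_kT-T\Delta_j+\kappa T$. Neither $\kappa$ nor the logarithmic derivative of a nonzero entry of $T$ has a pole. So $T$ is diagonal ($\chi=1$) or antidiagonal ($\chi=-1$), and $\omega(\lda)-\chi\omega(\mu)$ has no pole. It follows that $\mu/\lda$ tends to a limit $\zeta$ with $\zeta^m=\chi$. Put $u=T_{11}/T_{22}$ in the first case and $u=T_{21}/T_{12}$ in the second. Then
\begin{equation}\label{conj}
LQ_jL^{-1}=\chi Q_k\,,\qquad LE_{j,\pm}L^{-1}=u^{\pm1}E_{k,\pm\chi}\,,\qquad \chi G_k(\mu)-G_j(\lda)=\partial u/u .
\end{equation}
Applying $\rho\delta$ to the last equation gives (a), for every probe. Together with (\ref{diag}), the same equation gives the claim about (\ref{gen}).

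\emph{(a) implies (c).} Let $M_j,M_k$ denote $sl_2(\FF)$ with the connections defined by $V_j(\lda)$ and $V_k(\mu)$. The subspace
\[
\{(Y,Y')\in M_j\oplus M_k:\ \tr(Q_jY)=\chi\tr(Q_kY')\}
\]
is stable and contains $(X_j,X_k)\ne0$. By Proposition \ref{irr} it meets each summand trivially and projects onto each. So it is the graph of an isomorphism $\theta:M_j\to M_k$ commuting with $\nabla$.

Extend $\theta$ to $\cK((\tau))$. It must send the line of $Q_j$ to that of $Q_k$, and the defining relation gives $\theta Q_j=\chi Q_k$. The form $\tr(\theta Y\,\theta Y')-\tr(YY')$ is defined over $\FF$ and compatible with $\nabla$. It is degenerate, since after extension $Q_j$ lies in its kernel. Its kernel in $M_j$ is a nonzero stable subspace, so the form vanishes. Hence $\theta$ is orthogonal, and one of $\pm\theta$ lies in $SO(sl_2(\FF))=PGL_2(\FF)$. That one is conjugation by some $L\in GL_2(\FF)$. Commutation with $\nabla$ is exactly (\ref{link}).

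The first part of the proof now applies to $L$, with the same sign $\chi$ because $s_j\neq0$. For any probe, $X_k-LX_jL^{-1}$ lies in $M_k$ and is orthogonal to $Q_k$. It vanishes by Proposition \ref{irr}, and this gives (\ref{Xrel}). It also gives
\[
\tr\big((\nabla^iX_j)^2\big)(\lda)=\tr\big((\nabla^iX_k)^2\big)(\mu)\,,\qquad i\ge0 .
\]
Both sides are polynomials. For our fixed probe and large $i$ they have positive degree, since the leading term is that of $2(-G^2)^iX_+X_-$. Applying a generic $\ell$ gives $p(\lda)=\tilde p(\mu)$ with $p,\tilde p$ nonconstant. Their degrees are equal because $\mu/\lda\to\zeta$. Extracting a root of this degree shows that $\mu$ is a Laurent series in $\lda^{-1}$, and it is algebraic over $\CC(\lda)$.
\finprf

By (a), links can be composed and inverted. A link $(j,j,g)$ with $\zeta=1$ satisfies $\ell(s_j)(g)=\ell(s_j)(\lda)$ for a nonconstant series $\ell(s_j)$, which forces $g=\lda$. So a link is determined by $j$, $k$ and the $2m$-th root of unity $\zeta$. There are therefore finitely many links, and those from an edge to itself form a cyclic group.

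\begin{proposition}\label{poly}
If $(j,k,g)$ is a link and $g=\zeta\lda+b$, then, after adjoining one square root to $\cK$, we may take $L$ polynomial in $\lda$, with $\kappa=0$ and $\det L\in\CC[\lda]$.
\end{proposition}
\prf Scale $L$ so that its entries are coprime polynomials. By (\ref{link}), $\kappa L$ is polynomial, hence so is $\kappa$. Comparing degrees in $\partial\det L=2\kappa\det L$ gives $\kappa\in\cK$. If $a$ is the leading coefficient of $\det L$, then $\partial a=2\kappa a$, so $a^{-1}\det L$ has constant coefficients. Replace $L$ by $L/\sqrt a$.
\finprf

\section{Conserved charges}

We prove Theorem \ref{main} by contradiction, so suppose that $\dim S/S_0=\infty$. The second variation of the conservation laws will give an identity for charges of generic degree. The third variation will show that this identity survives multiplication by $s$. The algebra generated by $s$ is controlled by Proposition \ref{crit}.

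\subsection{Charges of generic degree}

The coefficient of $\lda^{-n-1}$ in (\ref{gen}) gives an element of $S_0$ of degree at most $n$, whose coefficient of $\lda^n$ is $\mathbf e_j-\chi\zeta^{-n-1}\mathbf e_k$. The span of these vectors in $\CC^N$ depends only on $n$ modulo $2m$. By subtracting elements of $S_0$, we can represent every nonzero class in $S/S_0$ by an $f$ whose leading coefficient is outside this span. The degrees of these representatives are unbounded.

Hence there are $0\le n_0<2m$ and $\varphi\in\CC^N$ with two properties. First,
\begin{equation}\label{phi}
\varphi_j=\chi\zeta^{-n_0-1}\varphi_k\quad\text{for every link }(j,k,g).
\end{equation}
Second, for infinitely many integers $\nu\geq0$ there is $f\in S$ of degree $n_0+2m\nu$ whose leading coefficient has nonzero product with $\varphi$.

We work in the ring $W=\cK((\lda^{-1}))^{2N}$, with components labelled $(j,\pm)$. The degree of an element is the largest degree of a component, and $\res$ is the sum of $\Res$ over all components. An $N$-tuple such as $f$ acts on both components $(j,\pm)$ by $f_j$. Define
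\[
y_{j,\pm}=X_{j,\pm}\,,\quad y^\dagger_{j,\pm}=\pm X_{j,\mp}\,,\quad \hat s_{j,\pm}=\pm s_j\,,\quad \hat G_{j,\pm}=\pm G_j\,,\quad \nabla=\partial-\hat G .
\]

If $f\in S$, then $\sum_j\Res f_js_j=0$ by (\ref{s}). Apply $\delta$ to this equation, using $\delta s=\tr(X\delta Q)+\tr(Q\,\delta X)$ and (\ref{dQ}). The terms containing $P$ and $\delta X$ have finite order. Since $[X,Q]=-2X_+E_++2X_-E_-$, the high powers of $\eta$ give
\begin{equation}\label{hess}
\res\big(f\,y^\dagger\,\nabla^{-l}y\big)=0\qquad\text{for all }l\ge l_0 ,
\end{equation}
where $l_0$ does not depend on $f$.

Put $w=(2\omega_0\lda^m)^2$ and $\Pi=w^{-1}\nabla^2$. The operator $\Pi-1$ lowers the degree. So
\[
\Pi^{-\nu}=\sum_{i\ge0}\binom{-\nu}{i}(\Pi-1)^i
\]
makes sense for an indeterminate $\nu$. For $h\in\lda^{n_0}\CC(\nu)[[\lda^{-1}]]^N$, with coefficient $h^0$ at $\lda^{n_0}$, define
\[
c_l(u,v)=\res\big(h\,v\,\Pi^{-\nu}\nabla^lu\big)\,,\qquad u,v\in W,\quad l\in\ZZ .
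\]
Let $E=n_0+ml+\deg u+\deg v+1$. Then $c_l(u,v)=0$ if $E<0$. Otherwise it involves only the first $E+1$ terms of $h$ and of the sum defining $\Pi^{-\nu}$.

\begin{proposition}\label{generic}
There is $h$ with $\varphi\cdot h^0\ne0$ and $c_l(y,y^\dagger)=0$ for all $l\in\ZZ$.
\end{proposition}
\prf Expand the equations $c_l(y,y^\dagger)=0$ in a $\CC$-basis of $\cK$. Each resulting equation is a linear form over $\CC[\nu]$ in finitely many coefficients of $h$. It suffices to show that $\varphi\cdot h^0$ is not a finite $\CC(\nu)$-linear combination of these forms. Indeed, there is then a linear functional on forms which kills the equations but not $\varphi\cdot h^0$, and its values on the coordinates define $h$.

Suppose that such a combination exists. Specialize $\nu$ to a large integer for which we have a charge $f$ as above, and put $h=w^{-\nu}f$. Then $c_l(y,y^\dagger)=\res(f\,y^\dagger\nabla^{l-2\nu}y)$. By (\ref{hess}) this vanishes for the finitely many $l$ involved. So $\varphi\cdot h^0=0$, a contradiction.
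\finprf

\subsection{Separation of the third variation}

Fix such an $h$. Call a series $u$ \emph{tame} if, for some $c$, the coefficient of $\eta^p$ in $\delta u$ has degree at most $c-mp$ for all $p$. Tame series form a field which contains $\cK(\lda)$ and is stable under $\partial$. Varying (\ref{ric}) gives
\[
\delta\Gamma=\sum_{p\ge0}(-\eta)^p(\partial+2F)^{-p-1}\big(\delta C-2\Gamma\delta A-\Gamma^2\delta B\big).
\]
So $\Gamma$ is tame, and similarly $\Lambda$. Hence all components of $y,y^\dagger,\hat s,\hat G$ are tame.

\begin{proposition}\label{sep}
Let $v\in W$ be tame, with $c_l(y,v)=0$ for all $l$. Then $c_l(y,(\partial^i\hat s)v)=0$ for all $l$ and all $i\ge0$.
\end{proposition}
\prf We allow coefficients in $\cK((\eta^{-1}))$, where $(\partial+\eta)^{-1}=\sum_{i\ge0}\eta^{-i-1}(-\partial)^i$. Put $Z=(\partial+\eta)^{-1}\delta\hat G$ and $\delta^\pm=\delta\pm Z$. A direct computation gives
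\[
\delta^-\nabla=(\nabla+\eta)\delta^-\,,\qquad \delta(uv)=v\,\delta^-u+u\,\delta^+v .
\]
For integer $\nu$, the binomial expansion of $w^\nu(\nabla+\eta)^{l-2\nu}$ yields
\[
\delta^-\Pi^{-\nu}\nabla^ly=\sum_{i\ge0}\binom{l-2\nu}{i}\eta^i\,\Pi^{-\nu}\nabla^{l-i}\delta^-y .
\]
Each coefficient on both sides is polynomial in $\nu$, so this holds for indeterminate $\nu$ as well.

Write $\delta^-y=\sum_{p\in\ZZ}\eta^pu_p$ and $\delta^+v=\sum_{p\in\ZZ}\eta^pv_p$. By tameness there is $c$ such that
\begin{equation}\label{tame}
\deg u_p\,,\ \deg v_p\le c-m\max(p,0).
\end{equation}
Fix $n\in\ZZ$, and put $\alpha_p=c_{p+n}(y,v_p)$ and $\beta_p=c_{p+n}(u_p,v)$. The coefficient of $\eta^p$ in $\delta c_{p+n}(y,v)=0$ is
\begin{equation}\label{ab}
\sum_{p'\le p}\binom{p+n-2\nu}{p-p'}\beta_{p'}=-\alpha_p .
\end{equation}
By (\ref{tame}), the numbers $E$ attached to $\alpha_p$ and $\beta_p$ are bounded above uniformly in $p$, and $\beta_p=0$ for $p\ll0$. So, after multiplication by a single nonzero element of $\CC[\nu]$, all $\alpha_p,\beta_p$ are polynomials in $\nu$ of degree at most some fixed $D$.

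Suppose that some $\beta_p$ is nonzero. The maximum $\gamma$ of $\deg_\nu\beta_{p'}-p'$ is attained on a finite nonempty set $I$. Let $b_{p'}$ be the leading coefficient of $\beta_{p'}$, and let $p_0=\min I$. For $p\ge\max I$, the coefficient of $\nu^{p+\gamma}$ on the left of (\ref{ab}) is
\[
\frac{(-2)^p}{(p-p_0)!}\sum_{p'\in I}b_{p'}(-2)^{-p'}\frac{(p-p_0)!}{(p-p')!}\,.
\]
The terms of this sum are nonzero polynomials in $p$ of distinct degrees $p'-p_0$. So the sum is nonzero for large $p$. This contradicts $\deg_\nu\alpha_p\le D$.

Hence all $\beta_p$ vanish, and so do all $\alpha_p$. Since $n$ was arbitrary, $c_l(y,v_p)=0$ for all $l$ and $p$. Finally, $\delta v$ contains no negative power of $\eta$, so (\ref{s}) gives $v_{-1-i}=((-\partial)^i\hat s)v$.
\finprf

\subsection{Proof of Theorem \ref{main}}

The map $v\mapsto c_l(y,v)$ is $\cK$-linear and continuous in the $\lda^{-1}$-adic topology. Starting from $v=y^\dagger$ and iterating Proposition \ref{sep}, we obtain
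\begin{equation}\label{ann}
c_l(y,a\,y^\dagger)=0\qquad\text{for all }l
\end{equation}
whenever $a$ lies in the closure $\cA_\cK$ of the unital $\cK$-algebra generated by the $\partial^i\hat s$. We show that $\cA_\cK$ is too large for this.

Modulo any power of $\lda^{-1}$, we can write $\hat s=\sum a_ib_i$. Here the $b_i$ have constant coefficients, and the $a_i\in\cK$ are finitely many and linearly independent over $\CC$. Their Wronskian is nonzero, so each $b_i$ is a $\cK$-combination of derivatives of $\hat s$, modulo the same power. Thus $\cA_\cK$ contains every $\ell(\hat s)$. Let $\cA\subset\CC[[\lda^{-1}]]^{2N}$ be the closed unital $\CC$-algebra generated by these elements.

Choose $z=\ell(\hat s)$ with all components nonzero. They vanish at $\lda=\infty$, so $\CC[[\lda^{-1}]]^{2N}$ is a finitely generated module over $\CC[[z]]\subset\cA$. Therefore $\cA$ is a lattice in $\cB=\cA[z^{-1}]$, and contains all elements of $\cB$ of sufficiently negative degree.

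Now $\cB$ is a subalgebra of $\CC((\lda^{-1}))^{2N}$, which is a product of finite extensions of $\CC((z))$. Consider the $\CC((z))$-homomorphisms from this product to an algebraic closure of $\CC((z))$. By Galois theory, an element lies in $\cB$ if any two homomorphisms which agree on $\cB$ also agree on it. Each homomorphism selects a component and substitutes for $\lda$ a Puiseux series with a pole. If two of them agree on all $\ell(\hat s)$, then condition (a) of Proposition \ref{crit} holds, so they differ by a link. Consequently $\cB$ contains every series $a$ with constant coefficients such that
\begin{equation}\label{inv}
a_{k,\pm\chi}(g(\lda))=a_{j,\pm}(\lda)\quad\text{for all links }(j,k,g).
\end{equation}
If $a\in W$ satisfies (\ref{inv}), then so does every $\ell(a)$, and $a$ is a limit of $\cK$-combinations of these. So $\cA_\cK$ contains every solution of (\ref{inv}) in $W$ of sufficiently negative degree.

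Let $l$ be large and even. Let $N_j$ be the number of links starting at $j$, which is the same for linked edges. Put
\[
b_j=\frac1{N_j}\sum_{(j,k,g)}\chi\,\varphi_k\,g^{-n_0-1-ml}\,,\qquad a_{j,\pm}=\pm\frac{b_j}{X_{j,+}X_{j,-}}\,.
\]
Composition of links gives $\chi b_k(g)=b_j(\lda)$, and $X_+X_-$ is invariant by (\ref{Xrel}). So $a$ satisfies (\ref{inv}), and $a\in\cA_\cK$. By (\ref{phi}), $b_j=\lda^{-n_0-1-ml}(\varphi_j+O(\lda^{-1}))$. Only leading terms contribute to the residue, and
\[
c_l(y,a\,y^\dagger)=2(2\omega_0)^l\,\varphi\cdot h^0\ne0 .
\]
This contradicts (\ref{ann}).
\finprf

\subsection{Reflection and transmission}

\begin{proposition}\label{count}
Let $J$ be a set of edges which contains $j$ and whose members are all linked to $j$. Let $e$ be the number of links from $j$ to itself. Then $d(J)=d(\{j\})\le2m/e$.
\end{proposition}
\prf By Propositions \ref{unb} and \ref{irr} and equation (\ref{Xrel}), a probe with $\delta V_j=0$ has $\delta V_k=0$ for all $k\in J$. So $d(J)=d(\{j\})=:d$.

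The map $\delta V_j\mapsto X$ is injective. It turns right multiplication by $a\in\cK$ and by $\partial$ into the action of $a$ and of $-\nabla$. Its image is therefore a $\cK[\nabla]$-module of rank $d$. Applying powers of $\nabla$ to $d$ independent elements shows that the elements of degree at most $n$ span a $\cK$-space of dimension at least $dn/m-O(1)$.

We claim that this dimension is at most $2n/e+O(1)$. Since $X_0=O(\lda^{-1})$, a nonzero $X$ in the image has $\deg X=\max(\deg X_+,\deg X_-)\ge0$. For a link from $j$ to itself with $\chi=1$, the leading terms of (\ref{Xrel}) fix $\zeta^{\deg X_\pm}$ independently of the probe. If all $e$ links have $\chi=1$, each of $\deg X_\pm$ thus lies in a fixed class modulo $e$, and the claim follows. Otherwise $e/2$ of them have $\chi=1$, so $\deg X_+$ lies in a fixed class modulo $e/2$. A link with $\chi=-1$ then fixes $\deg X_+-\deg X_-$. So $\deg X_+$ is bounded below, and the claim follows again.
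\finprf

\noindent\underline{Proof of Theorem \ref{dich}:}\
If the two edges are not linked, $S_0$ is a direct sum over the edges, and (R) follows from Theorem \ref{main}. Suppose now that $(1,2,g)$ is a link.

Since $p(\lda)=\tilde p(g)$, the function $g$ is integral over $\CC[\lda]$, and all its conjugates over $\CC(\lda)$ lie in $\CC((\lda^{-1}))$. Replacing $g$ by a conjugate in $L$ preserves (\ref{link}), so the conjugates also give links. By the symmetries of $V$, so does the series $\bar g$ with complex conjugate coefficients. Proposition \ref{count} gives $e\le2m/d_0$ for both edges.

In class I we get $e=1$, so $g$ is the only link from $1$ to $2$. Hence $g=\zeta\lda+b$ with $\zeta=\pm1$ and $b$ real. As $\omega(\lda)-\chi\omega(g)$ is constant, $\zeta=1$ forces $b=0$.

In classes II and III, $\lda\to-\lda$ is a link, so $e=2$. The links from $1$ to $2$ are $\pm g$, and $g(-\lda)=-g(\lda)$. Hence $g^2=\zeta^2\lda^2+c$. From $\bar g=\pm g$ we get $\zeta^2=\pm1$. Since $\zeta^{2m}=1$ and $m$ is odd, we may take $\zeta=1$. Then $\omega(g)-\omega(\lda)=\frac m2\omega_0c\lda^{m-2}+\dots$ has no pole, so $c=0$.

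In all cases Proposition \ref{poly} gives (T). When (T) holds, every polynomial $f_1$ occurs in $S$. On the other hand, the elements $(f_1,0)$ of $S_0$ have $f_1=0$ in class I and $f_1$ odd in the other classes. By Theorem \ref{main}, (R) then fails.

Finally, if $(f,-f)\in S$ for all $f$, then $s_1=s_2$ by (\ref{s}). Propositions \ref{crit} and \ref{poly} give (\ref{BT}) with $g=\lda$. The reverse implication is the result of \cite{C}, contained in Proposition \ref{crit}.
\finprf

\section{Examples}

\subsection{Nonlinear Schr\"odinger equation}

For $iq_t+q_{xx}=2q^2r$ with $r=\epsilon q^*$, we have
\[
A=-2i\lda^2-iqr\,,\qquad B=2\lda q+iq_x\,,\qquad C=2\lda r-ir_x\,,\qquad \omega=-2i\lda^2 .
\]
A junction normally leaves one complex function free per edge, so that $d(J)\ge2|J|$ for all $J$.

\begin{proposition}\label{nls}
If $d(J)\ge2|J|$ for all $J$, then each edge $j$ is of exactly one of the following types.
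\begin{itemize}
\item[(i)] It has no link other than the identity, and $\{f_j:f\in S\}$ is finite-dimensional.
\item[(ii)] It is linked to no other edge, and it has a polynomial reflection matrix: $\partial L=V_j(-\lda)L-LV_j(\lda)$.
\item[(iii)] It is linked to exactly one other edge $k$, by a polynomial defect matrix with $\partial L=V_k(\pm\lda)L-LV_j(\lda)$ for one choice of sign. Neither edge has a reflection matrix.
\end{itemize}
\end{proposition}
\prf Let $J$ be the set of edges linked to $j$. Proposition \ref{count} gives $e|J|\le2$. If $e=|J|=1$, Theorem \ref{main} gives (i). If $|J|=2$, the proof of Theorem \ref{dich} gives (iii). If $e=2$, the only link $g\neq\lda$ has no other conjugate, so $g=b-\lda$. The form of $\omega$ forces $b=0$, and Proposition \ref{poly} gives (ii).
\finprf

For $N=1$, this says that a boundary condition with $d\ge2$ has infinitely many conserved charges if and only if it admits a Sklyanin matrix, possibly dynamical.

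For $N=2$, under the same hypothesis, suppose that the usual charge $I_n$, which corresponds to $(\lda^{n-1},-\lda^{n-1})$, is conserved for infinitely many even and infinitely many odd $n$. In cases (i) and (ii), $S_0$ contains only even polynomials. In case (iii) with the minus sign, it is spanned by the $(\lda^n,(-1)^n\lda^n)$. Both possibilities contradict Theorem \ref{main}. So the defect is a frozen B\"acklund transformation, and all the $I_n$ are conserved.

The theorem also proves non-integrability. Consider the Kirchhoff conditions $q_1=\dots=q_N$, $\sum_jq_{j,x}=0$ with $N\ge3$. Here $d(\{j\})=4$ and $d(\{j,k\})=6$. By Proposition \ref{count} the only links are the identities, so $S$ is finite-dimensional.

Next, consider the point impurity $q_1=q_2=q$, $q_{1,x}-q_{2,x}=\gamma q$, with $\gamma\ne0$ real. Again $e=1$ on both edges. Since $F_2=\frac i4(q_xr_x-iqr_t-q^2r^2)$, a link $(1,2,\pm\lda)$ would make
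\[
F_{1,2}-F_{2,2}=\tfrac{i\gamma}4\,(qr_{1,x}+q_{1,x}r-\gamma qr)
\]
a total time derivative. It is not one, because $q,r,q_{1,x},r_{1,x}$ are free. So $S$ is finite-dimensional.

\subsection{Korteweg--de Vries equation}

Irrational links cannot be omitted from Theorem \ref{main}. Take $u_t-6uu_x+u_{xxx}=0$ on one edge, with the integrable boundary condition $u=0$, $u_{xx}=b$ (see \cite{AGGH,HV}). Then $A=-4i\lda^3+u_x$, $B=2i\lda u_x-b$ and $C=4\lda^2$. The second component of a solution of $\partial\Psi=V\Psi$ satisfies
\[
\partial^2\Psi_2=\big(p(\lda)+u_x^2-u_{xt}\big)\Psi_2\,,\qquad p(\lda)=-16\lda^6-4b\lda^2 .
\]
So all six branches of $p(g)=p(\lda)$ are links, and four of them are irrational when $b\ne0$. Here $d=1=2m/e$, so the bound of Proposition \ref{count} is attained.

\subsection{Remarks}

The finite-dimensional exception in Theorem \ref{main} is unavoidable, and its dimension has no uniform bound. Indeed, adjoining a defect variable $a$ with $\partial a=F_{j,n}$ makes any chosen charge conserved. For the same reason, no fixed finite list of charges implies integrability in this generality. This does not conflict with the evidence that energy and momentum suffice for the Lagrangian defects of \cite{CZ3,BB}.

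\section{Extension to the sine-Gordon equation}

Consider $v_{xx}-v_{tt}=4\sin v$, with the junction at a fixed $x_0$. Put $v_\pm=\frac12(v_x\pm v_t)$ and $\Sigma=\left(\begin{smallmatrix}0&-1\\ 1&0\end{smallmatrix}\right)$, and assume $e^{iv/2},v_x\in\cK$. The time Lax matrix is
\[
V(\lda)=-i\lda\sigma_3+\frac{v_+}2\Sigma-\frac i{4\lda}(\sigma_3\cos v+\sigma_1\sin v).
\]
The gauge transformation $T=e^{-v\Sigma/2}$ turns it into $V'(1/4\lda)$, where $V'$ is obtained from $V$ by $v\to-v$, $v_+\to v_-$. Thus $V'$ is the Lax matrix of the mirror image of the field. The expansions of $V$ and $V'$ at infinity generate the two series of local charges. We call $V$ and $V'$ the two \emph{ends} of the edge, and define $S$, the links and $S_0$ using all $2N$ ends.

\begin{proposition}
Theorem \ref{main} holds for the sine-Gordon equation. If $N=2$ and $d(\{1,2\})\ge2$, then either (R) holds, or (\ref{BT}) holds with $g=\lda$, possibly with $V_2'$ in place of $V_2$.
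\end{proposition}
\prf Each end satisfies (\ref{flux}) with $m=1$, and has the symmetry $\lda\to-\lda$ of class II. Now $X$, $p$ and $\tilde p$ are Laurent polynomials. With this change, the proof of Theorem \ref{main} applies unaltered once Proposition \ref{unb} is established.

Suppose then that $\delta V\ne0$ and that $\delta Q$ has finite order, so $[X,Q]=0$. Either $X=0$, or $X$ spans a stable non-nilpotent line over $\cK(\lda)$. The variation of the gauge transformation contributes a term in the image of $\nabla+\eta$, so $X'=TXT^{-1}$. Thus $X'$ has the same property, and is a multiple of $Q'$. So $\delta Q'$ has finite order too.

Let $n$ be the largest order of $\delta v,\delta v_+,\delta v_-$. By (\ref{dQ}), $\delta Q$ and $\delta Q'$ have order less than $n$. Their coefficients of $\lda^{-1}$ are nonzero constant matrices times $\delta v_+$ and $\delta v_-$. As $(\partial+\eta)\delta v=\delta v_+-\delta v_-$, all three orders are less than $n$. This contradiction proves Proposition \ref{unb}.

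For the second claim, (R) holds if no end of edge 1 is linked to an end of edge 2. Otherwise, after renaming ends, let $g$ link $V_1$ to $V_2$. As in Proposition \ref{count}, $d(\{1\})=d(\{2\})=d(\{1,2\})\ge2$.

The two ends of an edge cannot be linked to each other. If they were, (\ref{Xrel}) would show that the degrees of $X_\pm,X'_\pm$ differ by constants. Also $X_0$ and $X_0'$ have negative degree, and a Laurent polynomial vanishing at $0$ and $\infty$ is zero. So $\deg X_+$ would be bounded below for $X\ne0$. The elements with $\deg X_+\le n$ would then span at most $n+O(1)$ dimensions, and this forces $d\le1$.

In the relation $p(\lda)=\tilde p(g)$ we can choose $p$ and $\tilde p$ with poles at both $0$ and $\infty$. On the compact Riemann surface of $\CC(\lda,g)$, we then have $\lda\in\{0,\infty\}$ exactly where $g\in\{0,\infty\}$. By Proposition \ref{crit}(b), each such point gives a link between the corresponding ends. By the previous paragraph, $\lda$ and $g$ are both $0$ or both $\infty$ there, and $g/\lda$ is finite and nonzero. So $g/\lda$ has no zeros or poles, and $g=\pm\lda$. The symmetry removes the sign.

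Finally, the proof of Proposition \ref{poly} applies. Here $\kappa$ is a Laurent polynomial, and $\partial\det L=2\kappa\det L$ shows that it has no pole at $0$ or $\infty$.
\finprf

A set of mutually linked sine-Gordon edges has $d(J)=d(\{j\})\le2$. So if $d(J)\ge|J|$ for all $J$, edges can be linked only in pairs. This is the pattern suggested for Lagrangian junctions in \cite{CZ4}.

\section*{Conclusions and outlook}

For the equations considered here, the sufficient condition of \cite{C} is also necessary. More generally, gauge equivalences between time Lax matrices account for all but finitely many local charges of any boundary, defect or junction which leaves a free function on each edge. When a defect is not overdetermined, the charges are those of pure transmission or those of two separate half-lines, up to a finite-dimensional space.

The results concern local conditions and the standard local charges, and say nothing about well-posedness. They do not cover defects placed on a characteristic, as in the light-cone sine-Gordon and Liouville examples of \cite{C}. Nor do they cover the Kaup--Newell scheme or Lax pairs of higher rank. For the latter, the counterpart of Proposition \ref{irr} would be the first step.

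\end{document}
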